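# Alternating clean flexes of periodic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thorbergsson and Umehara proved that a periodic $C^{2n}$-function has $n+1$ clean maximal and $n+1$ clean minimal flexes of order $2n+1$, and asked how often the two kinds must alternate. We prove that there are always $2n+2$ clean flexes that are alternately maximal and minimal. More generally, there are $N+1$ alternating clean flexes for every Chebyshev space of order $N\ge2$, odd or even, and for every closed curve in projective $N$-space that is convex in the sense of Barner. For trigonometric polynomials we also prove that this is the only restriction on a finite set of clean flexes.

## §1 Introduction

Let $n\ge1$, and let $u$ be a $2\pi$-periodic $C^{2n}$-function that is not a trigonometric polynomial of degree at most $n$. At each point $s$, exactly one such polynomial $\varphi_s$ has the same $2n$-jet as $u$. Following Thorbergsson and Umehara [TU2], we call $s$ a *clean maximal flex* if $\varphi_s\ge u$ and the set where equality holds is connected in $S^1=\mathbf R/2\pi\mathbf Z$. Reversing the inequality defines a *clean minimal flex*.

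The main theorem of [TU2] provides $n+1$ clean flexes of each kind. Theorem 6.1 there shows that four clean flexes can be found whose kinds alternate. The first problem at the end of that paper asks for the best number in place of four, and suggests $2n+2$. We confirm this.

**1.1 Theorem.** *There are points $s_0<s_1<\dots<s_{2n+1}<s_0+2\pi$ that are alternately clean maximal and clean minimal flexes of $u$.*

The proof passes through the even orders, for which [TU2] does not treat clean flexes. Let $F_N$ be the space of $C^{N-1}$-functions on $\mathbf R$ satisfying
$$f(t+2\pi)=(-1)^{N-1}f(t).$$
A *Chebyshev space of order $N$* is an $N$-dimensional subspace $\mathcal A\subset F_N$ whose nonzero elements have at most $N-1$ zeros on $S^1$, counted with multiplicity. Here a point where the whole $(N-1)$-jet vanishes counts $N$ times. The standard example is the space $A_N$ spanned by the real and imaginary parts of $e^{i\nu t}$, where $\nu=\frac{N-1}2,\frac{N-3}2,\dots,-\frac{N-1}2$.

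For $u\in F_N\setminus\mathcal A$, let $\varphi_s\in\mathcal A$ have the same $(N-1)$-jet as $u$ at $s$. The zero set of $\varphi_s-u$ in $S^1$ is the *contact set*. We call $s\in\mathbf R$ a *clean maximal* (resp. *minimal*) *flex* if the contact set is connected and $\varphi_s\ge u$ (resp. $\varphi_s\le u$) on $[s,s+2\pi]$. Theorem 1.1 is the case $\mathcal A=A_{2n+1}$ of our main result.

**1.2 Theorem.** *Let $\mathcal A$ be a Chebyshev space of order $N\ge2$ and let $u\in F_N\setminus\mathcal A$. Then $u$ has clean flexes $s_0<\dots<s_N<s_0+2\pi$ that are alternately maximal and minimal. Their contact sets are pairwise disjoint.*

Neither the number of these flexes nor the information on their position can be improved.

**1.3 Theorem.** *Let $N\ge 2$, and let $P\subset[0,2\pi)$ be a finite set whose points are labelled "maximal" or "minimal". The following are equivalent.*

(i) *There is a $C^\infty$-function $u\in F_N\setminus A_N$ whose clean flexes in $[0,2\pi)$ with respect to $A_N$ are exactly the points of $P$, each of the kind given by its label.*

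(ii) *$P$ contains points $p_0<\dots<p_N$ with alternating labels.*

We deduce Theorem 1.2 from a statement on curves in projective space, Theorem 4.1. That statement also adds alternation to the second theorem of [TU2], which gives three clean sextactic points of each kind.

**1.4 Theorem.** *Let $c$ be a closed convex $C^4$-curve in the plane with nowhere vanishing curvature, and suppose that $c$ is not a conic. Then there are six points, in cyclic order on $c$, whose osculating conics are alternately inscribed and circumscribed and each meet $c$ in a connected set.*

Barner [Ba] found $N+1$ stationary osculating hyperplanes on the curves considered in Theorem 4.1, with no control on where else these hyperplanes meet the curve. Alternation of clean flexes was known in the two lowest orders. For $N=3$ it is in [TU1], which covers the vertices of all simple closed plane curves. For $N=2$, [TU3] gives three alternating clean inflection points on an anti-convex curve that meets each line in finitely many components. Without this finiteness assumption, [TU3] obtains a weaker conclusion for $C^2$-curves. Theorem 4.1 gives the clean points for all anti-convex $C^1$-curves other than lines. For generic curves, Sedykh [Se1], [Se2] proved higher-dimensional formulas of Bose type. These count singular supporting hyperspheres and hyperplanes, whereas our concern is their order along the curve.

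Our induction, by projection from a point of the curve, is Barner's. The contraction of a group of zeros to one point goes back to Mukhopadhyaya [Mu], Kneser [Kn], and Haupt and Künneth [HK], and Zorn's Lemma is used to obtain clean flexes in [TU2, §4]. The induction in [TU2] lowers the order by two and treats the two kinds of flexes separately. We lower it by one and keep track of a sign, and this ties the two kinds together.

Section two introduces positive divisors. Section three contains a contraction lemma and a monotonicity lemma. Theorems 1.2 and 1.4 are proved in Section four. In Section five we prove Theorem 1.3, and we give a negative answer to the second problem of [TU2], on the density of flexes. The appendix contains an elementary argument on determinants.

## §2 Barner spaces and positive divisors

A *divisor of degree $d$* is an unordered $d$-tuple of real numbers, with repetitions allowed. We write $x^j$ for $j$ copies of $x$, and $(D,x)$ for $D$ with $x$ appended. We write $D\subset J$ if all points of $D$ lie in $J$. The *hull* of $D$ is the smallest interval containing it. Set
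$$\sigma(t)=\sin\frac t2,\qquad \omega_D(t)=\prod_{x\in D}\sigma(t-x).$$

A function $f\in F_N$ *vanishes on* a divisor $D$ of degree at most $N$ if $f(x)=\dots=f^{(\mu-1)}(x)=0$ whenever $\mu$ points of $D$ are congruent to $x$ modulo $2\pi$. If $D$ has degree $N-1$, Taylor's formula shows that $f/\omega_D$ then extends to a continuous $2\pi$-periodic function.

**2.1 Definition.** A subspace $V\subset F_N$ of dimension $N+1$ is a *Barner space of order $N\ge1$* if, for every divisor $D$ of degree $N-1$, it contains a function $K=k\,\omega_D$ with $k$ continuous and positive.

Fix a basis $f_0,\dots,f_N$ of such a space and put $\gamma=(f_0,\dots,f_N)$. The definition is Barner's convexity condition for the closed curve $[\gamma]$ in $P^N$: any $N-1$ points of the curve are its complete intersection with some hyperplane, multiplicities included.

For $G=(x_1,\dots,x_N)$ with pairwise incongruent points, set
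$$H_G(t)=\frac{\det\big(\gamma(x_1),\dots,\gamma(x_N),\gamma(t)\big)}{\prod_{i<j}\sigma(x_j-x_i)}.\tag{1}$$
The following lemma is proved in the appendix.

**2.2 Lemma.** (i) *The map $G\mapsto H_G$ extends to a continuous map $\mathbf R^N\to V\setminus\{0\}$ that is symmetric and $2\pi$-periodic in each variable. The function $H_G$ spans the space of elements of $V$ that vanish on $G$.*

(ii) *Let $D$ and $K=k\omega_D$ be as in Definition 2.1. There is a nonconstant, continuous, $2\pi$-periodic function $\theta_D$ such that for all $x$ and $t$*
$$H_{D,x}(t)=k(x)\big(\theta_D(x)-\theta_D(t)\big)K(t).\tag{2}$$

The function $\theta_D$ depends on the choice of $K$, but the sign of $\theta_D(x)-\theta_D(t)$ does not. Let $M(D)$ and $M^-(D)$ be the subsets of $\mathbf R$ on which $\theta_D$ is maximal and minimal, respectively.

**2.3 Definition.** A divisor $E$ of degree $N+1$ is *positive* (resp. *negative*) if $H_G\,\omega_E\ge0$ (resp. $\le0$) on $\mathbf R$ for some divisor $G$ obtained from $E$ by deleting one point.

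Replacing $f_0$ by $-f_0$ interchanges the two signs. Every statement on positive divisors therefore has a negative counterpart.

**2.4 Lemma.** (i) *If $E$ is positive, the functions $H_G$ obtained by deleting the various points of $E$ are positive multiples of each other.*

(ii) *The divisor $(D,m,m)$ is positive if and only if $m\in M(D)$. For $x<y<x+2\pi$, the divisor $(D,x,y)$ is positive if and only if*
$$\theta_D\ge\theta_D(x)\ \text{ on }[x,y],\qquad \theta_D\le\theta_D(x)\ \text{ on }[y,x+2\pi].$$

(iii) *The positive and the negative divisors form disjoint closed sets. Adding $2\pi$ to one point of a divisor interchanges these sets.*

*Proof.* Let $E=(D,x,y)$. By (2), the inequality $H_{D,x}\,\omega_E\ge0$ is equivalent to
$$\big(\theta_D(x)-\theta_D(t)\big)\,\sigma(t-x)\,\sigma(t-y)\ge0\quad\text{for all }t.\tag{3}$$
If $x$ and $y$ are incongruent, then $\sigma(t-x)\sigma(t-y)$ changes sign at $y$, so (3) forces $\theta_D(y)=\theta_D(x)$. If they are congruent, this equality is trivial. In both cases $H_{D,y}$ is a positive multiple of $H_{D,x}$, which proves (i). Part (ii) restates (3). Part (iii) follows from (i), Lemma 2.2(i) and $\sigma(t-2\pi)=-\sigma(t)$. ∎

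Fix a norm on $V$. For positive $E$, let $h_E$ be the unit vector in the ray of Lemma 2.4(i). It depends continuously on $E$, vanishes at every point of $E$, and satisfies $h_E\,\omega_E\ge0$. By (2),
$$h_{D,m,m}^{-1}(0)=(D+2\pi\mathbf Z)\cup M(D)\qquad\text{for }m\in M(D).\tag{4}$$

**2.5 Definition.** A point $s$ is a *positive* (resp. *negative*) *global flex* of $V$ if $s^{N+1}$ is positive (resp. negative). Equivalently, $H_{s^N}\ge0$ (resp. $\le 0$) on $[s,s+2\pi]$. It is a *clean flex* if, in addition, the zero set of $H_{s^N}$ in $S^1$ is connected.

Geometrically, $H_{s^N}$ is an equation of the osculating hyperplane at $s$. If $s$ is a global flex, then so is $s+2\pi$, with the sign multiplied by $(-1)^{N+1}$.

**2.6 Lemma.** *Let $E$ be positive and contained in a compact interval $I$ on which $h_E$ vanishes identically. Then every divisor $E'\subset I$ of degree $N+1$ is positive, and $h_{E'}=h_E$. In particular, all points of $I$ are positive global flexes.*

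*Proof.* We may assume that $I$ is not a point. Its length is less than $2\pi$ because $h_E\neq0$. The function $h_E$ vanishes on every $G\subset I$ of degree $N$, so $H_G=\lambda(G)h_E$ with $\lambda$ continuous and nowhere zero on $I^N$. Since $\lambda$ is positive on the subdivisors of $E$, it is positive everywhere. Finally $h_E\,\omega_{E'}\ge0$, because $\omega_E$ and $\omega_{E'}$ have the same sign outside $I+2\pi\mathbf Z$. ∎

Projection from a point of the curve lowers the order by one.

**2.7 Lemma.** *Let $N\ge2$ and $z\in\mathbf R$. Then*
$$V^z=\{f/\sigma(\cdot-z)\ ;\ f\in V,\ f(z)=0\}$$
*is a Barner space of order $N-1$. For a suitable basis of $V^z$, a point $s$ is a positive (resp. negative) global flex of $V^z$ if and only if $(s^N,z)$ is a positive (resp. negative) divisor for $V$.*

*Proof.* Lemma 2.2(i) shows that $\gamma(z)\neq0$, since otherwise $H_G$ would be zero for generic $G$ containing $z$. Hence $\dim V^z=N$. Division by $\sigma(\cdot-z)$ costs one derivative and turns periodic functions into antiperiodic ones and vice versa, so $V^z\subset F_{N-1}$. If $C$ has degree $N-2$ and $k\omega_{C,z}\in V$, then $k\omega_C\in V^z$. Thus $V^z$ is a Barner space.

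A change of basis of determinant one does not affect (1), so we may assume $\gamma(z)=(1,0,\dots,0)$. Use the basis $f_i/\sigma(\cdot-z)$, $1\le i\le N$, of $V^z$. Taking $x_1=z$ in (1), we see that the function (1) of $V^z$ is
$$H^z_G=H_{G,z}/\sigma(\cdot-z).$$
Hence $H^z_{s^{N-1}}\,\omega_{s^N}$ has the same sign as $H_{s^{N-1},z}\,\omega_{s^N,z}$ away from $z+2\pi\mathbf Z$. ∎

## §3 Contraction and monotonicity

In this section $V$ is a Barner space of order $N\ge2$.

**3.1 Lemma.** *Let $E=(D,x,y)$ be positive, where $x<y<x+2\pi$ and $D\subset[x,y]$. Suppose that $h_E$ does not vanish identically on $[x,y]$, which is the case if $x$ or $y$ is not a global flex. Then $M(D)\subset(x,y)+2\pi\mathbf Z$.*

*Proof.* By (2), $\theta_D$ is not constant on $[x,y]$, so the conclusion follows from Lemma 2.4(ii). The assertion about $x$ and $y$ follows from Lemma 2.6. ∎

Replacing $x,y$ by a double point in $M(D)$ thus contracts the divisor. If we simply iterate this, the limiting hyperplane might acquire new points of contact. The cones in the next proof prevent this.

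**3.2 Proposition.** (The Contraction Lemma) *Let $J$ be a compact interval of length less than $2\pi$. Suppose that some divisor $D_0\subset J$ of degree $N-1$ satisfies $M(D_0)\subset J+2\pi\mathbf Z$. Then $J$ contains a positive clean flex.*

*Proof.* For a compact interval $I\subset J$, put $I^*=(\max I,\ \min I+2\pi)$. If $D\subset I$, then $\omega_D>0$ on $I^*$. Let $\mathcal K(I)$ be the set of functions
$$H_{D,m}-H_{D,m'},\qquad D\subset I,\quad \deg D=N-1,\quad m\in M(D),\quad m'\in M^-(D).$$
We may take $m,m'\in[0,2\pi]$, so $\mathcal K(I)$ is compact by Lemma 2.4(ii) and (iii). By (2), such a function equals
$$\big[k(m)(\max\theta_D-\theta_D)+k(m')(\theta_D-\min\theta_D)\big]\,k\,\omega_D ,$$
and the bracket is everywhere positive. Hence the function is positive on $I^*$, and it can itself serve as the function $K$ for $D$ in Lemma 2.2(ii).

Let $\mathcal H$ be the compact set of all $h_E$ with $E\subset J$ positive. Let $\mathcal H_0$ consist of those whose zeros all lie in $J+2\pi\mathbf Z$. By the hypothesis and (4), $\mathcal H_0$ is not empty. For $h\in\mathcal H_0$, let $I(h)$ be the smallest interval containing the zeros of $h$ in $J$. If $h=h_E$ with $E\subset J$, then $E\subset I(h)$. Therefore $h>0$ on $I(h)^*$.

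Let $\Sigma(h)$ be the intersection of $\mathcal H$ with the convex cone generated by $h$ and $\mathcal K(I(h))$. The generators form a compact set on which evaluation at a point of $J^*$ is positive. The cone is therefore closed, and $\Sigma(h)$ is compact. Every $g\in\Sigma(h)$ is positive on $I(h)^*$, and so
$$g\in\mathcal H_0,\qquad I(g)\subset I(h),\qquad g\in\Sigma(g)\subset\Sigma(h).$$
By compactness, any chain of sets $\Sigma(h)$ has a common element $g$, and $\Sigma(g)$ is a lower bound for the chain. By Zorn's Lemma we can choose $h$ with $\Sigma(h)$ minimal. Write $I(h)=[p,q]$. For $g\in\Sigma(h)$ we have $h\in\Sigma(h)=\Sigma(g)$. Consequently
$$I(g)=[p,q]\qquad\text{for all }g\in\Sigma(h).\tag{5}$$

We claim that $h$ vanishes identically on $[p,q]$. By Lemma 2.6, the points of $[p,q]$ are then positive clean flexes, and the proof is complete.

Suppose the claim is false. Call a positive divisor $E\subset J$ *active* if $h_E\in\Sigma(h)$ and $h_E$ does not vanish identically on the hull of $E$.

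We first show that active divisors exist. Write $h=h_{E_0}$ with $E_0\subset J$. If $E_0$ is not active, then $h=h_{s^{N+1}}$ for any $s\in E_0$, by Lemma 2.6. Choose $r\in\{p,q\}$ such that $h$ does not vanish identically between $s$ and $r$. By (4), $r\in M(s^{N-1})$. Hence $(s^{N-1},r,r)$ is positive, and by (2) its function is again $h$. This divisor is active.

Now choose an active $E$ in which $p$ occurs as few times as possible. By (5), $E\subset[p,q]$. Write $E=(D,x,y)$, where $[x,y]$ is the hull of $E$. Then $x<y$, and Lemma 3.1 gives $M(D)\subset(x,y)+2\pi\mathbf Z$. Choose $m\in M(D)\cap(x,y)$ and put $E'=(D,m,m)$. Define $\theta_D$ by means of a function $K\in\mathcal K([p,q])$. The identity
$$(\theta_D(m)-\theta_D)K=(\theta_D(x)-\theta_D)K+(\theta_D(m)-\theta_D(x))K$$
shows that $h_{E'}$ is a nonnegative combination of $h_E$ and $K$. Thus $h_{E'}\in\Sigma(h)$.

By (5), $p$ and $q$ are zeros of $h_{E'}$. They do not belong to $M(D)$, so by (4) they belong to $D$. It follows that $x=p$ and that the hull of $E'$ is $[p,q]$. Since $M(D)$ is closed, $p$ is an isolated zero of $h_{E'}$. So $E'$ is active and contains $p$ fewer times than $E$ does. This is a contradiction. ∎

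The next lemma says that when a point of $D$ moves forward, the points of $M(D)$ move backward. It takes the place of the Uniqueness Axiom of [TU2].

**3.3 Lemma.** (The Monotonicity Lemma) *Let $a<b<t<t'<a+2\pi$, and let $C\subset[a,b]$ have degree $N-2$. If $t\in M(C,a)$ and $t'\in M(C,b)$, then $t\in M(C,b)$.*

*Proof.* Put $\theta=\theta_{C,t'}$. The divisor $(C,b,t',t')$ is positive. Apply Lemma 2.4(ii) to it with $D=(C,t')$, $x=b$ and $y=t'$. This gives
$$\theta(a)=\theta(a+2\pi)\le\theta(b)\le\theta(t).$$

We now evaluate $H_{C,a,t'}(t)$ by (2) in two ways. Take first $D=(C,a)$. Since $\omega_{C,a}(t)>0$ and $t\in M(C,a)$, the value is at most zero. Take next $D=(C,t')$. Since $\omega_{C,t'}(t)<0$, the value has the sign of $\theta(t)-\theta(a)$. Hence $\theta(t)\le\theta(a)$.

It follows that $\theta(t)=\theta(b)$, that is, $H_{C,b,t'}(t)=0$. As $\omega_{C,b}(t)\ne0$, formula (2) with $D=(C,b)$ gives $\theta_{C,b}(t)=\theta_{C,b}(t')$. ∎

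Together the two lemmas yield a global form of Rolle's theorem.

**3.4 Proposition.** *Let $z<a<b<z'=z+2\pi$, where $z$ is not a global flex. If $(a^N,z')$ and $(b^N,z)$ are positive, then $[a,b]$ contains a positive clean flex.*

*Proof.* Put $D_j=(a^{N-1-j},b^j)$ for $0\le j\le N-1$, and let $U=(b,a+2\pi)$. If some $M(D_j)$ misses $U$, the Contraction Lemma applies with $J=[a,b]$.

Suppose that every $M(D_j)$ meets $U$, and choose $t_0\in M(D_0)\cap U$. Given $t_j\in M(D_j)\cap U$, there is a point $t_{j+1}\in M(D_{j+1})\cap U$ with $t_{j+1}\le t_j$. Indeed, if a point of $M(D_{j+1})\cap U$ exceeds $t_j$, then $t_j$ itself belongs to $M(D_{j+1})$ by Lemma 3.3. Thus $t_{N-1}\le t_0$.

On the other hand, Lemma 3.1 gives
$$M(D_0)\subset(a,z')+2\pi\mathbf Z,\qquad M(D_{N-1})\subset(z,b)+2\pi\mathbf Z.$$
Hence $t_0<z'<t_{N-1}$, a contradiction. ∎

## §4 On the existence of $N+1$ alternating clean flexes

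**4.1 Theorem.** *A Barner space of order $N\ge1$ has global flexes $s_0<\dots<s_N<s_0+2\pi$ with alternating signs. If $N\ge2$, they can be chosen clean, and then the zero sets of the functions $H_{s_j^N}$ are pairwise disjoint.*

*Proof.* Note first that such a sequence extends, by $s_{j+N+1}=s_j+2\pi$, to an alternating sequence of global flexes indexed by $\mathbf Z$.

We use induction on $N$. If $N=1$, then $D$ is empty and we take a maximum point and a minimum point of $\theta_D$. Let $N\ge2$.

We begin by finding a point $z$ that is not a global flex. Take any $x$ and put $D=x^{N-1}$. Since $\theta_D$ is not constant, there is a point $w\in(x,x+2\pi)$ outside the closed set $M(D)$. A sufficiently long compact subinterval $J$ of $(w-2\pi,w)$ then satisfies the hypothesis of the Contraction Lemma. So positive global flexes exist, and in the same way negative ones exist. They form two disjoint nonempty closed subsets of $\mathbf R$, which cannot cover $\mathbf R$. Choose $z$ outside both, and put $z'=z+2\pi$.

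By the induction hypothesis, $V^z$ has an alternating sequence of global flexes with $N$ terms per period. No term is congruent to $z$, since otherwise $z$ would be a global flex of $V$ by Lemmas 2.7 and 2.4(iii). We thus obtain points
$$z<a_1<\dots<a_N<z'$$
and signs $\epsilon_j=(-1)^{j-1}\epsilon_1$ such that $(a_j^N,z)$ has sign $\epsilon_j$. By Lemma 2.4(iii), $(a_j^N,z')$ has sign $-\epsilon_j$. We now find a clean flex in each of $N+1$ intervals.

- Lemma 3.1 applied to $(a_1^N,z)$, followed by the Contraction Lemma, gives a clean flex $s_0\in[z,a_1]$ of sign $\epsilon_1$.
- For $1\le j<N$, both $(a_j^N,z')$ and $(a_{j+1}^N,z)$ have sign $-\epsilon_j$. Proposition 3.4 gives a clean flex $s_j\in[a_j,a_{j+1}]$ of this sign.
- Lemma 3.1 applied to $(a_N^N,z')$, followed by the Contraction Lemma, gives a clean flex $s_N\in[a_N,z']$ of sign $-\epsilon_N$.

The signs alternate, so consecutive points $s_j$ are distinct. Neither $z$ nor $z'$ is a global flex. Therefore $z<s_0<\dots<s_N<z'$.

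Finally, let $I_j\subset\mathbf R$ be the component of the zero set of $H_{s_j^N}$ that contains $s_j$, for $j\in\mathbf Z$. By Lemma 2.6, every $r\in I_j$ is a global flex with the sign of $s_j$, and $H_{r^N}$ is proportional to $H_{s_j^N}$. Hence $I_j\subset(s_{j-1},s_{j+1})$, and two of these intervals that meet must coincide. They are therefore pairwise disjoint. ∎

*Proof of Theorems 1.1 and 1.2.* Put $V=\mathcal A\oplus\mathbf Ru$. Given $D$ of degree $N-1$, some nonzero $K\in\mathcal A$ vanishes on $D$. The continuous function $K/\omega_D$ has no zero, because a zero at $x$ would make $K$ vanish on $(D,x)$. So $V$ is a Barner space.

No $H_G$ lies in $\mathcal A$. The coefficient of $u$ in $H_G$ is thus a continuous function of $G\in\mathbf R^N$ without zeros, and we choose the basis of $V$ so that it is negative. Then $H_{s^N}$ is a positive multiple of $\varphi_s-u$. The positive and negative clean flexes of $V$ are therefore the clean maximal and minimal flexes of $u$, and Theorem 4.1 applies. ∎

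*Proof of Theorem 1.4.* Let $V$ consist of the functions $Q\circ c$, where $Q$ is a polynomial of degree at most two. Since $c$ is not a conic, $V$ is a six-dimensional subspace of $F_5$. The line through $c(x)$ and $c(y)$, or the tangent line if these points coincide, has an equation $\ell$ with $\ell\circ c=k\,\omega_{x,y}$ and $k>0$. Products of two such equations show that $V$ is a Barner space of order five.

Write $H_G=Q_G\circ c$ and regard $Q_G$ as a quadratic form in three variables. A nonzero degenerate form is of the type $\ell_1\ell_2$, or of the type $\pm(\ell_1^2+\ell_2^2)$ with independent $\ell_1,\ell_2$. Such a form has at most four zeros on $c$, counted with multiplicity. Hence $Q_G$ is nondegenerate, and it is indefinite because it has real zeros. Its determinant has constant sign on $\mathbf R^5$, and we choose the basis so that this sign is positive. Then $\{Q_G>0\}$ is the open disc in $P^2$ bounded by the conic.

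At a positive global flex $s$, the curve lies in the closed disc, so the osculating conic is circumscribed. At a negative one, the open disc misses $c$. Near $c(s)$ it lies on the inner side of $c$, because the conic and the curve have the same tangent and curvature vector there. By connectedness the disc lies inside $c$, so the conic is inscribed. Theorem 4.1 with $N=5$ finishes the proof. ∎

## §5 Prescribing the clean flexes

Let $L_N$ be the monic differential operator of order $N$ with constant coefficients and kernel $A_N$. By Fourier expansion, a smooth $f\in F_N$ equals $L_Nu$ for some smooth $u\in F_N$ if and only if $f$ is orthogonal to $A_N$ over a period. In that case, variation of constants gives
$$R_s(t):=u(t)-\varphi_s(t)=\int_s^t\kappa(t-r)f(r)\,dr,\qquad \kappa=\frac{(2\sigma)^{N-1}}{(N-1)!}.\tag{6}$$
We also have $R_s(t+2\pi)=(-1)^{N-1}R_s(t)$. If $f(s)\neq0$, then $R_s(t)\sim f(s)(t-s)^N/N!$ near $s$, so $R_s$ has opposite signs near the two ends of $(s,s+2\pi)$. Every global flex is therefore a zero of $f$.

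*Proof of Theorem 1.3.* Theorem 1.2 shows that (i) implies (ii): extend the alternating sequence periodically and take its terms in $[0,2\pi)$. Assume (ii). Put $\epsilon(p)=1$ for the label "maximal" and $\epsilon(p)=-1$ otherwise.

We first realize the points $E=(p_0,\dots,p_N)$. There is a smooth positive periodic function $w$ such that $f_0=w\,\omega_E$ is orthogonal to $A_N$. If not, the convex set of functionals $\varphi\mapsto\int w\,\omega_E\,\varphi$ on $A_N$ would miss the origin. Separation would then give $0\ne\varphi\in A_N$ with $\varphi\,\omega_E\ge0$. Such a $\varphi$ vanishes at all $N+1$ points $p_j$, which is impossible.

Let $L_Nu_0=f_0$, and let $R^0_s$ be the remainder (6) of $u_0$. By Theorem 1.2, all the $p_j$ are clean flexes of $u_0$, of alternating kinds. Their contact sets consist of global flexes by Lemma 2.6, so they are single points. After changing the sign of $u_0$ and $f_0$ if necessary, we have
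$$\epsilon(p_j)R^0_{p_j}<0\quad\text{on }(p_j,p_j+2\pi).\tag{7}$$

We now insert a narrow spike at each point of $P'=P\setminus\{p_0,\dots,p_N\}$. Choose $\delta>0$ so that the arcs $[p-\delta,p+\delta]$, $p\in P$, are disjoint in $S^1$. Let $\rho\ge0$ be a smooth periodic function, not identically zero, with support outside these arcs. Choose $\lambda$ such that
$$\lambda>\delta\max|f_0|,\qquad \lambda\,\kappa(\delta)>\max|R^0_q|\quad\text{for all }q\in P'.\tag{8}$$

Let $\beta$ be smooth and supported in $[-1,1]$, with $\beta(0)=1$, $\beta'>0$ on $(-1,0)$ and $\beta'<0$ on $(0,1)$. Let $\chi$ be smooth and supported in $[-2,2]$, with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. For $0<\eta<\delta/2$, define $B\in F_N$ and a periodic function $X$ by
$$B(t)=\epsilon(q)\,\lambda\,\beta\Big(\frac{t-q}\eta\Big),\qquad X(t)=\chi\Big(\frac{t-q}\eta\Big)\qquad\text{for }|t-q|\le\delta,\ q\in P',$$
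and let both be zero outside these arcs. Set
$$f=(1-X)f_0+B'+\rho\psi,$$
where $\psi\in A_N$ is chosen so that $f$ is orthogonal to $A_N$. This is possible because $\int\rho\,\varphi\psi$ is an inner product on $A_N$. The integrals of $|B|$ and $X$ over a period are $O(\eta)$, so an integration by parts shows that $\psi=O(\eta)$.

Let $L_Nu=f$. Integrating by parts in (6) and using $\kappa(0)=0$, we obtain
$$R_s(t)=R^0_s(t)-B(s)\,\kappa(t-s)+O(\eta),\tag{9}$$
uniformly for $s\le t\le s+2\pi$. Let $\eta$ be small. Modulo $2\pi$, every zero $s$ of $f$ is then of one of the following three types.

(a) $s=p_j$. We have $f=f_0$ on $[s-\delta,s+\delta]$, so $R_s=R_s^0$ within distance $\delta$ of $s$ and of $s+2\pi$. On the rest of $(s,s+2\pi)$, formula (9) preserves the inequality (7). Hence $p_j$ is a clean flex of the prescribed kind.

(b) $s=q\in P'$. We treat the case $\epsilon(q)=1$; the other case differs only in sign. By (8) and (9), $R_q<0$ on $[q+\delta,q+2\pi-\delta]$. On $(q,q+\eta)$ the function $f$ is negative with integral $-\lambda$, so $R_q<0$ on $(q,q+\eta]$. Since $\kappa$ increases on $[0,\delta]$, for $q+\eta<t\le q+\delta$ we have
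$$R_q(t)\le\kappa(t-q-\eta)\big(-\lambda+\delta\max|f_0|\big)<0.$$
For $q-\delta\le t<q$,
$$R_q(t+2\pi)=-\int_t^q\kappa(r-t)f(r)\,dr.$$
This is negative by the same estimate, since $f$ is positive on $(q-\eta,q)$ with integral $\lambda$. Thus $R_q<0$ on $(q,q+2\pi)$, and $q$ is a clean maximal flex.

(c) $\eta\le|s-q|\le2\eta$ for some $q\in P'$. Here $B(s)=0$. Since $f_0(q)\ne0$, the function $R^0_q$ has opposite signs at two fixed points of $(q,q+2\pi)$. By (9), so does $R_s$ when $\eta$ is small. Hence $s$ is not a global flex.

This proves (i). ∎

The second problem in [TU2] asks whether the flexes of all odd orders of a smooth periodic function, clean or not, form a dense subset of $S^1$. The flexes of order $2n+1$ are the zeros of $L_{2n+1}u$, where
$$L_{2n+1}=\partial(\partial^2+1)\cdots(\partial^2+n^2),\qquad\partial=d/dt.$$

**5.1 Proposition.** *For every open arc $J\subset S^1$ there is a smooth periodic function whose flexes of all odd orders lie in $J$.*

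*Proof.* Let $\mu\ge0$ be smooth, not identically zero, and supported in $J$. The convolution $u=\mu'*\log\sigma^2$ on $S^1$ is smooth. Outside the support of $\mu$ it equals $\int\mu(r)\cot\frac{t-r}2\,dr$. We have
$$\partial\cot\frac t2=-\frac12\sigma^{-2},\qquad(\partial^2+j^2)\,\sigma^{-2j}=\frac{j(2j+1)}2\,\sigma^{-2j-2}.$$
Hence there are constants $c_n>0$ such that for all $n\geq0$ and $t\notin J$
$$L_{2n+1}u(t)=-c_n\int\mu(r)\,\sigma(t-r)^{-2n-2}\,dr<0.\qquad ∎$$

Theorem 4.1 does not contain the result of [TU1] for nonconvex simple closed curves. We therefore leave the following question open.

**Problem.** Does Theorem 4.1 remain true for $N=2n+1\ge5$ if Definition 2.1 is imposed only on the divisors $(x_1^2,\dots,x_n^2)$?

## Appendix. Determinants with repeated points

*Proof of Lemma 2.2.* (i) Let $G$ have degree $N$, and let its incongruent points $x$ have multiplicities $\mu_x$ modulo $2\pi$. We first show that the $N$ vectors $\gamma^{(l)}(x)$, $l<\mu_x$, are independent.

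Given a nontrivial relation, choose a point $x$ that occurs in it, and let $l$ be the highest order with which $x$ occurs. There is a divisor of degree $N-1$ with multiplicity exactly $l$ at $x$ and at least $\mu_y$ at every other point $y$ of $G$. Apply the relation to the function $K$ of Definition 2.1 for this divisor. Exactly one term is nonzero, which is a contradiction. So the elements of $V$ that vanish on $G$ form a line.

Expression (1) is symmetric. Adding $2\pi$ to one $x_i$ multiplies both the numerator and the denominator by $(-1)^{N-1}$. To extend (1) to a given $G$, we may therefore assume that congruent points of $G$ are equal.

The points of a nearby tuple form clusters. In a cluster $y_1,\dots,y_\mu$, replace the columns $\gamma(y_i)$ by the divided differences $\gamma[y_1,\dots,y_i]$. This extracts the factor $\prod_{i<j}(y_j-y_i)$, whose quotient by $\prod_{i<j}\sigma(y_j-y_i)$ extends continuously without zeros. The divided differences have order at most $N-1$. They are thus continuous, and at coinciding points they equal $\gamma^{(i-1)}/(i-1)!$.

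Hence (1) extends continuously, and $H_G(t)$ is a nonzero multiple of the determinant with columns $\gamma^{(l)}(x)$, $l<\mu_x$, and $\gamma(t)$. This determinant vanishes on $G$. It is a nonzero element of $V$ by the independence just proved.

(ii) By the same independence, the elements of $V$ that vanish on $D$ form a plane. It has a basis $K$, $\vartheta K$, where $\vartheta$ is continuous, periodic and nonconstant. Let $x,t\notin D+2\pi\mathbf Z$. Since $H_{D,x}$ lies in this plane and vanishes at $x$, there is a number $b(x)\ne0$ with
$$\omega_D(x)H_{D,x}(t)=b(x)\big(\vartheta(x)-\vartheta(t)\big)K(x)K(t).$$
By (1) and continuity, the left side is antisymmetric in $x$ and $t$. Hence $b(x)=b(t)$ whenever $\vartheta(x)\ne\vartheta(t)$. As $\vartheta$ is not constant, $b$ is constant. With $\theta_D=b\vartheta$ we obtain (2) for these $x$ and $t$, and by continuity for all $x$ and $t$. ∎
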